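\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Convex cocompact surface groups in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two convex cocompact representations of a closed surface group in $\SO_0(1,n)$ are joined by a path of convex cocompact representations in some $\SO_0(1,N)$ if and only if they have the same second Stiefel--Whitney class. We also determine the weak homotopy type of the space of these representations in the limit $n\to\infty$.
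\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ and let $\Gamma=\pi_1(\Sigma)$. Let $G_n=\SO_0(1,n)$ be the group of orientation preserving isometries of $\HH^n$. A representation $\rho:\Gamma\to G_n$ is \emph{convex cocompact} if its orbit maps $\Gamma\to\HH^n$ are quasi-isometric embeddings. Such representations are discrete and faithful, and they form an open subset
$$\CC_n(\Gamma)\subset\Hom(\Gamma,G_n).$$
A basic problem about Kleinian groups in higher dimensions is to decide when two of them can be deformed into each other, that is, to find the components of $\CC_n(\Gamma)$.

The space $\CC_3(\Gamma)$ is connected, by the simultaneous uniformization theorem of Bers \cite{Be}. That theorem rests on the measurable Riemann mapping theorem, and connectedness already fails for $n=4$. Gromov, Lawson and Thurston \cite{GLT}, Kuiper \cite{Ku} and Kapovich (see \cite{Ka}) found convex cocompact surface groups whose quotients are plane bundles with non-zero Euler number. There are also examples whose limit set is a wild knot \cite{GLT}. The Euler number and the knot type are both constant on components. To our knowledge, the components of $\CC_n(\Gamma)$ have not been determined for any $n\geq4$, nor in the limit $n\to\infty$.

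If discreteness is dropped, the answer is known. Since $G_n$ retracts onto $\SO(n)$, a representation has a Stiefel--Whitney class $w_2\in\mathbb{Z}/2$. Aparicio Arroyo and Garc\'ia-Prada \cite{AG} showed, by Morse theory on Higgs bundles, that for odd $n\geq3$ this class separates the components of the moduli space of all reductive representations. We show that it is also the only obstruction to a convex cocompact deformation, once the dimension is allowed to grow through the inclusions $G_n\subset G_{n+1}$.

\begin{theorem*}[see Theorem \ref{components}]
Two representations $\rho_0,\rho_1\in\CC_n(\Gamma)$ are joined by a path in $\CC_N(\Gamma)$, for some $N\geq n$, if and only if $w_2(\rho_0)=w_2(\rho_1)$.
\end{theorem*}

In particular, every convex cocompact surface group with $w_2=0$ deforms to a Fuchsian group through convex cocompact groups in a hyperbolic space of finite dimension. This includes all the plane bundles above with even Euler number. The same method computes all homotopy groups of the direct limit $\CC_\infty(\Gamma)=\varinjlim\CC_n(\Gamma)$. We write $\SO=\varinjlim\SO(n)$.

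\begin{theorem*}[see Theorem \ref{type}]
The map which classifies the associated flat bundle is a weak homotopy equivalence
$$\CC_\infty(\Gamma)\longrightarrow\Map_*(\Sigma,B\SO)\simeq\SO^{2g}\times\,\Omega\SO.$$
For a free group $F_r$ of rank $r\geq2$, the space $\CC_\infty(F_r)$ is weakly equivalent to $\SO^r$.
\end{theorem*}

These results solve the problem in its stable form only. The dimension $N$ that we obtain depends on the representations, and we do not count the components of $\CC_n(\Gamma)$ for fixed $n$.

For the proof we cut $\Sigma$ along a separating curve $c$. We first bend the representation into new dimensions, until the pieces meet at right angles along the lifts of $c$. The pieces have free fundamental groups, and can now be deformed independently as long as the two lengths of $c$ agree. Next we \emph{stretch} each piece, by composing every generator with a translation in a new direction. This makes any representation of a free group convex cocompact, and it increases the length of $c$ monotonically, so the lengths can be matched. Both operations naturally take place in infinite dimension. We build finite-dimensional representations which reproduce them exactly on a large ball of $\Gamma$, and conclude by the local-to-global principle for quasigeodesics.

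Several ingredients have precedents. Bending goes back to Thurston and to Johnson and Millson \cite{JM}. Actions on infinite-dimensional hyperbolic space were studied by Burger, Iozzi and Monod \cite{BIM} for trees and by Monod and Py \cite{MP}, and Xu \cite{Xu} bends convex cocompact surface groups there. The product formulas in Lemmas \ref{formula} and \ref{glue} are Lorentzian analogues of constructions of Bo\.zejko \cite{Boz} and Boca \cite{Boc} for unitary representations. The last step uses the Morse theory of the Yang--Mills functional for $\SO(m)$ \cite{AB,CGK}.

\section{Families of representations}

In this section we fix notation and recall a criterion for convex cocompactness which does not depend on the dimension.

A \emph{Lorentz space} is a space isometric to $\R\oplus H$, where $H$ is a real Hilbert space and $\la x,y\ra=-x_0y_0+(x',y')$, together with its future cone $\{x_0\geq\|x'\|\}$. All isometries are required to preserve this cone, and $\OO^+(1,n)$ denotes the isometry group of $\R^{1,n}$. For a future vector we put $|x|=\sqrt{-\la x,x\ra}$. Future vectors satisfy $-\la x,y\ra\geq|x||y|$. Those with $|x|=1$ form hyperbolic space, in which $\cosh d(x,y)=-\la x,y\ra$. We write $o=(1,0)$.

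Throughout, $K$ is a finite CW complex.

\begin{definition}
A \textbf{Lorentz family} of a group $\Lambda$ over $K$ is a vector bundle of Lorentz spaces over $K$, with a continuous fibrewise action of $\Lambda$ by isometries. A \textbf{Euclidean family} is defined in the same way, with positive definite fibres. Families have finite rank unless we call them \textbf{infinite}. An infinite family is a trivial bundle on which the action is norm continuous.

A Lorentz family of a finitely generated group is \textbf{convex cocompact} if, in every fibre, the orbit maps to hyperbolic space are quasi-isometric embeddings. Two such families are \textbf{isotopic} if they are isomorphic to the ends of a convex cocompact family over $K\times[0,1]$.
\end{definition}

Adding a Euclidean family does not affect convex cocompactness. Let $|\gamma|$ denote word length for a fixed finite generating set, and consider the inequalities
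\begin{equation}\label{QI}
k^{-1}|\gamma|-k\leq d(p,\gamma p)\leq k|\gamma|.
\end{equation}

\begin{lemma}\label{local}
For every $k\geq1$ there are $D$ and $k'$ with the following property. If an action of $\Lambda$ on a hyperbolic space of any dimension satisfies \eqref{QI} for $|\gamma|\leq D$, then it satisfies \eqref{QI} for all $\gamma$, with $k'$ in place of $k$.

Moreover, for a convex cocompact family over $K$, possibly infinite, with a continuous choice of base point $p$, one constant $k$ works in all fibres.
\end{lemma}

\begin{proof}
All real hyperbolic spaces are Gromov hyperbolic with the same constant. In such a space, a path which is a quasigeodesic on all intervals of a sufficiently large length is a global quasigeodesic, with constants depending only on the local ones \cite[Ch.~3, Th.~1.4]{CDP}. Apply this to the images of geodesics of the Cayley graph.

If one fibre of a family satisfies \eqref{QI}, then nearby fibres satisfy it with constant $k+1$ on any prescribed ball. The second statement now follows from the first and the compactness of $K$.
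\end{proof}

The next lemma converts isotopies of families into homotopies of maps.

\begin{lemma}\label{trivial}
Let $\rho_i:K\to\CC_{n_i}(\Lambda)$, $i=0,1$, be continuous. Suppose that $\rho_0\oplus U_0$ and $\rho_1\oplus U_1$ are isotopic for some Euclidean families $U_i$. Then there are maps $\sigma_i:K\to\Hom(\Lambda,\SO(m_i))$ such that $\rho_0\oplus\sigma_0$ and $\rho_1\oplus\sigma_1$ are homotopic as maps to some $\CC_N(\Lambda)$.
\end{lemma}

\begin{proof}
The bundle underlying the isotopy is the sum of a trivial timelike line and a Euclidean bundle pulled back from $K$. Add a complement of the latter, with trivial action. The bundle is now trivial and the $U_i$ are stably trivial. After adding a trivial bundle, the $U_i$ are given by maps $\sigma_i:K\to\Hom(\Lambda,\OO(m_i))$. We obtain a homotopy of convex cocompact representations in $\OO^+(1,N)$ between the conjugates of $\rho_i\oplus\sigma_i$ by certain maps $h_i:K\to\OO^+(1,N)$.

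Up to homotopy, $h_i$ takes values in $\OO(N)$. Add a trivial summand $\R^N$. Conjugation by $h_i\oplus1$ then has the same effect as conjugation by $h_i\oplus h_i^{-1}$, and the latter map is homotopic to the constant map $1$. This removes the $h_i$. Finally, add a second copy of $\sigma_0$ throughout. The determinant is then trivial at the start of the homotopy, and hence at all times.
\end{proof}

\section{Stretching representations of free groups}

In this section $\Lambda$ is free on a finite set $S$, and $V=\R^{1,n}$. Let $\mathcal{E}$ be the set of unoriented edges of the Cayley tree, on which $\Lambda$ acts freely. Let $L$ be the permutation representation on $\ell^2(\mathcal{E})$, with orthonormal basis $(\delta_\epsilon)$. For $a\in S$, let $\epsilon_a$ be the edge joining $a^{-1}$ to $1$. Given $v\geq0$, define an isometry $Q_a$ of $V\oplus\ell^2(\mathcal{E})$ by
$$Q_ao=\cosh v\;o+\sinh v\;\delta_{\epsilon_a},\qquad
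Q_a\delta_{\epsilon_a}=\sinh v\;o+\cosh v\;\delta_{\epsilon_a},$$
and by the identity on the orthogonal complement of these two vectors.

\begin{definition}
The \textbf{stretching} of $\rho:\Lambda\to G_n$ by $v$ is the representation $\rho_v$ on $V\oplus\ell^2(\mathcal{E})$ given by $\rho_v(a)=(\rho(a)\oplus L(a))\,Q_a$ for $a\in S$.
\end{definition}

For $v=0$ this is $\rho\oplus L$. Let $P=\diag(\cosh v,1,\dots,1)$, acting on $V$. Put
$$T_a=\rho(a)P,\qquad T_{a^{-1}}=P\rho(a)^{-1},\qquad
f_a(y)=y_0,\qquad f_{a^{-1}}(y)=-(\rho(a)^{-1}y)_0.$$
For a reduced word $w=s_1\cdots s_l$ put $T_w=T_{s_1}\cdots T_{s_l}$. This map preserves the future cone, and its adjoint is $T_{w^{-1}}$.

\begin{lemma}\label{formula}
Let $w=s_1\cdots s_l$ be reduced, and let $\epsilon_1,\dots,\epsilon_l$ be the edges of the geodesic from $1$ to $w$. For $x\in V$,
$$\rho_v(w)x=T_wx+\sinh v\sum_{i=1}^lf_{s_i}(T_{s_{i+1}\cdots s_l}x)\,\delta_{\epsilon_i}.$$
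If $v>0$, then $\rho_v$ is convex cocompact for every $\rho$.
\end{lemma}

\begin{proof}
For $y\in V$ we have $Q_a^{\pm1}y=Py\pm y_0\sinh v\,\delta_{\epsilon_a}$. We argue by induction on $l$. If $aw$ is reduced, none of the $\epsilon_i$ is $\epsilon_a$. So $Q_a$ fixes the sum and creates one new term, which $L(a)$ moves to the edge from $1$ to $a$. If $a^{-1}w$ is reduced, none of the edges $a^{-1}\epsilon_i$ is $\epsilon_a$. So $Q_a^{-1}$ fixes the translated sum and creates one new term on the edge from $1$ to $a^{-1}$. This proves the formula.

For future vectors $|Py|\geq\cosh v\,|y|$. Hence
$$\cosh d(o,\rho_v(w)o)=-\la o,T_wo\ra\geq|T_wo|\geq(\cosh v)^l,$$
which gives the last statement.
\end{proof}

Fix a non-trivial cyclically reduced word $c$ which is not a proper power, and put $C=\la c\ra$. Let $r(\rho,v)$ be the spectral radius of $T_c$. It is continuous in $(\rho,v)$.

\begin{lemma}\label{monotone}
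The function $v\mapsto r(\rho,v)$ is strictly increasing, and $r(\rho,v)\geq(\cosh v)^{|c|}$.
\end{lemma}

\begin{proof}
The inequality follows from $-\la o,T_c^ko\ra\geq(\cosh v)^{k|c|}$.

Write $Py=y+\mu y_0o$, with $\mu=\cosh v-1$. Then $T_c=T(\mu)$ is a polynomial in $\mu$ whose coefficients preserve the future cone. The top coefficient sends every non-zero future vector to the interior of the cone. By the Perron--Frobenius theorem for cones \cite{Bi}, there is a future vector $x\neq0$ with $T(\mu)x=rx$, where $r=r(\rho,v)$. For $\mu'>\mu$ the vector $T(\mu')x-rx$ is interior. Thus $T(\mu')x-(r+\eta)x$ is future for some $\eta>0$. By induction $T(\mu')^kx-(r+\eta)^kx$ is future for all $k$, so $T(\mu')$ has spectral radius at least $r+\eta$.
\end{proof}

\begin{lemma}\label{axis}
Suppose that $\lambda=r(\rho,v)>1$. There are unique future null vectors $e_\pm$ with
$$\rho_v(c)e_\pm=\lambda^{\pm1}e_\pm,\qquad\la e_+,e_-\ra=-1,\qquad\la e_+,o\ra=\la e_-,o\ra,$$
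and they depend continuously on $(\rho,v)$. If $v>0$, the axis of $\rho_v(c)$ is disjoint from its translate by any element of $\Lambda\setminus C$.
\end{lemma}

\begin{proof}
Take a future vector $x\neq0$ in $V$ with $T_cx=\lambda x$, and write $\rho_v(c)x=\lambda x+y$. Here $y$ is supported on the geodesic from $1$ to $c$. By Lemma \ref{formula},
\begin{equation}\label{tail}
\lim_{k\to\infty}\lambda^{-k}\rho_v(c^k)x=x+\sum_{i\geq0}\lambda^{-i-1}L(c)^iy.
\end{equation}
This is a future eigenvector of $\rho_v(c)$ with eigenvalue $\lambda>1$, so it is null. The same argument applies to $c^{-1}$. Rescaling gives $e_\pm$. On the complement of the plane they span, $\rho_v(c)$ is orthogonal. Hence $\lambda^{\pm1}$ are simple isolated eigenvalues, which gives uniqueness and continuity.

Let $v>0$. The forms $f_s$ do not vanish on non-zero future vectors. So the $\ell^2$-component of $e_\pm$ is supported exactly on the ray from $1$ to the end $c^{\pm\infty}$. Up to finitely many edges, that of $\rho_v(h)e_\pm$ is supported on the ray to $hc^{\pm\infty}$. For $h\notin C$ these four ends are distinct. Therefore $e_+$, $e_-$, $\rho_v(h)e_+$ and $\rho_v(h)e_-$ are linearly independent, and the two geodesics are disjoint.
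\end{proof}

We now return to finite dimension. It is important that the eigenvalue $\lambda$ is preserved exactly.

\begin{lemma}\label{finite}
Let $\rho:K\to\Hom(\Lambda,G_n)$ and $v:K\to[0,\infty)$ be continuous, with $\lambda=r(\rho,v)>1$, and let $F\subset\Lambda$ be finite. There are a finite rank subbundle $H\subset K\times\ell^2(\mathcal{E})$ containing the $\delta_{\epsilon_a}$, and an orthogonal action $L'$ of $\Lambda$ on $H$, with the following property. The bundle $V\oplus H$ contains $e_\pm$, and the action $\rho'(a)=(\rho(a)\oplus L'(a))Q_a$ on it satisfies
$$\rho'(h)x=\rho_v(h)x\qquad\text{for }h\in F,\quad x\in\{o,e_+,e_-\}.$$
If only $x=o$ is required, the hypothesis on $\lambda$ can be omitted.
\end{lemma}

\begin{proof}
For an edge $\epsilon$ and a conjugate $c'$ of $c^{\pm1}$, define the \emph{tail}
$$\tau(\epsilon,c')=\sum_{i\geq0}\lambda^{-i}\delta_{c'^i\epsilon},$$
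regarded as a function of $\lambda\in(1,\infty)$. A \emph{list} is a finite set of tails and vectors $\delta_\epsilon$.

Suppose that the supports of $\tau(\epsilon',c')$ and $\tau(\epsilon'',c'')$ have infinitely many edges in common. Since the action on edges is free, $c'$ and $c''$ have a common positive power. Neither is a proper power, so $c'=c''$. Hence, outside a finite set of edges, any two tails in a list are proportional or have disjoint supports. Add to the list the vectors $\delta_\epsilon$ of those finitely many edges. Its span then has an orthogonal basis, continuous in $\lambda$, made of vectors $\delta_\epsilon$ and truncated tails. So every list is contained in one whose spans form a vector bundle over $(1,\infty)$.

By \eqref{tail}, the $\ell^2$-components of $e_\pm$ lie in the span of a fixed list. The representation $L$ permutes the tails and the $\delta_\epsilon$, and $Q_a^{\pm1}-1$ has image in the span of $o$ and $\delta_{\epsilon_a}$. Hence there is a list, containing the $\delta_{\epsilon_a}$ and spanning a bundle $H_0$, such that $V\oplus H_0$ contains $\rho_v(w)x$ for each $x\in\{o,e_\pm\}$ and each final subword $w$, possibly empty, of an element of $F$. Choose a larger list, spanning a bundle $H$ which contains $H_0$ and all $L(a)H_0$.

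The complements of $H_0$ and $L(a)H_0$ in $H$ are bundles of equal rank over an interval. So $L(a)|_{H_0}$ extends to an orthogonal automorphism $L'(a)$ of $H$. Pull these objects back to $K$ by $\lambda$. Since $Q_a$ preserves $V\oplus H_0$, the maps $\rho'(a)$ and $\rho_v(a)$ agree there. Their inverses therefore agree on every vector $y$ with $\rho_v(a)^{-1}y\in V\oplus H_0$. The claim follows letter by letter. For $x=o$ alone, no tails are needed.
\end{proof}

\section{Gluing along a closed geodesic}

From now on $\Gamma=\pi_1(\Sigma)$. An essential separating simple closed curve gives a splitting
$$\Gamma=A*_CB,\qquad C=\la c\ra.$$
Each of $A$ and $B$ is free, with a basis in which $c=[a_1,b_1]\cdots[a_l,b_l]$ for some $l\geq1$. We generate $\Gamma$ by the union of the two bases. A sequence is \emph{alternating} if its terms lie alternately in $A\setminus C$ and $B\setminus C$. The products of non-empty alternating sequences are exactly the elements of $\Gamma\setminus C$.

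In this section we glue a family of $A$ to a family of $B$ when $c$ has the same translation length in both. The rotational parts of $c$ may be different.

\begin{definition}
A \textbf{pair} over $K$ consists of Lorentz families $V_A$ of $A$ and $V_B$ of $B$, each with continuous future null sections $e_\pm$ such that $\la e_+,e_-\ra=-1$ and $ce_\pm=\lambda^{\pm1}e_\pm$. The function $\lambda:K\to(1,\infty)$ must be the same for both.

The pair \textbf{comes from} a Lorentz family $V$ of $\Gamma$ if $V_A=V\oplus H_A$ and $V_B=V\oplus H_B$, where $H_A$ and $H_B$ are Euclidean families of $A$ and $B$, and $e_\pm$ are the same sections of $V$ on both sides.
\end{definition}

We identify the two planes spanned by $e_\pm$ and call the result $E$. Let $\alpha$ be the geodesic in $E$ and put $p=(e_++e_-)/\sqrt2\in\alpha$. Let $N_A$ and $N_B$ be the orthogonal complements of $E$, which are Euclidean families of $C$. We write $\Pi$ for orthogonal projection onto $E$, in any space containing it, and put
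$$M(h)=\Pi h|_E.$$

We first deal with the rotational parts. A Euclidean family of $C$ is a bundle $Y$ with an orthogonal automorphism $R$. Call it \emph{elementary} if $R$ is the commutator of two continuous orthogonal automorphisms. An elementary family extends both to $A$ and to $B$: send $a_1,b_1$ to these automorphisms and the other generators to $1$. Write $[Y]=[Z]$ if $Y\oplus\Omega\cong Z\oplus\Omega'$ for some elementary $\Omega,\Omega'$. The classes $[Y]=[Y,R]$ form a commutative monoid under direct sum.

\begin{lemma}\label{classes}
This monoid is a group, and $[Y,RR']=[Y,R]+[Y,R']$. For every pair, $[N_A]=[N_B]=0$.
\end{lemma}

\begin{proof}
On $Y\oplus Y\oplus Y$, the automorphism $\diag(R,R',(RR')^{-1})$ is the commutator of $\diag(RR',R',1)$ with a cyclic permutation of the summands. Together with $[Y,1]=0$, this proves the first sentence. In particular, products of commutators have class $0$.

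Next, $[Y,R]$ depends only on the homotopy class of $R$. To see this, add a bundle with trivial action so that $Y$ is trivial of rank $m\geq3$. Choose $g_1,\dots,g_q\in\SO(m)$ such that the images of the maps $\Ad g_i-1$ span $\mathfrak{so}(m)$. The map $(h_1,\dots,h_q)\mapsto\prod[g_i,h_i]$ is a submersion at $(1,\dots,1)$, so it has a continuous local section. Hence every map $K\to\SO(m)$ uniformly close to $1$ is a product of commutators. Subdividing a homotopy gives the claim.

Every isometry of a fibre of $V_A$ is uniquely the product of a transvection along a geodesic through $p$ and an element of $\OO(p^\perp)$, its \emph{compact part}. The compact part of $c$ is $1\oplus c|_{N_A}$. Shrink the transvections of the generators $a_i,b_i$ to the identity, and take the compact part of $\prod[a_i,b_i]$ at each time. This is a homotopy from $1\oplus c|_{N_A}$ to a product of commutators of orthogonal automorphisms of $p^\perp$. So $[N_A]=0$, and likewise $[N_B]=0$.
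\end{proof}

\begin{lemma}\label{complement}
Let a pair, a finite set $F\subset(A\cup B)\setminus C$ and an integer $m\geq1$ be given. There are Euclidean families $U_A$ of $A$, $U_B$ of $B$ and $X$ of $C$, and isomorphisms of families of $C$
$$U_A\cong N_B\oplus X,\qquad U_B\cong N_A\oplus X,$$
with the following property. Let $g_1,\dots,g_q$ be an alternating sequence in $F$ with $q\leq m$. Let $y\in N_B$ if $g_q\in A$, and $y\in N_A$ if $g_q\in B$. Then the vectors $g_qy,\ g_{q-1}g_qy,\ \dots,\ g_1\cdots g_qy$ all lie in $X$.
\end{lemma}

\begin{proof}
By M.~Hall's theorem (see \cite[\S6]{St}), $C$ is a free factor of a finite index subgroup $A'\subset A$ disjoint from $F$. Given a Euclidean family $Y$ of $C$, extend it to $A'$ by a retraction $A'\to C$, and let $I_A(Y)$ be the induced family of $A$. As a family of $C$ we have $I_A(Y)=Y\oplus Y'$, and $hY\subset Y'$ for $h\in F\cap A$. Define $I_B$ in the same way.

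Starting from $Y_0=N_B$ and $Z_0=N_A$, define $Y_i$ and $Z_i$ for $i\leq2m$ by
\begin{align*}
I_A(Y_i)&=Y_i\oplus Y_{i+1},& I_B(Z_i)&=Z_i\oplus Z_{i+1}&&(i\text{ even}),\\
I_B(Y_i)&=Y_i\oplus Y_{i+1},& I_A(Z_i)&=Z_i\oplus Z_{i+1}&&(i\text{ odd}).
\end{align*}
On each induced family $c$ acts as a product of commutators. By Lemma \ref{classes}, all $Y_i$ and $Z_i$ have class $0$. So there are elementary families $\Omega,\Omega'$ and an isomorphism
$$Z_{2m}\oplus\Omega\cong Y_{2m}\oplus\Omega'=:X_0.$$
Let $U_A$ be the sum of the families $I_A(\cdot)$ above, for $0\leq i<2m$, and an extension of $\Omega$ to $A$. Let $U_B$ be the sum of the families $I_B(\cdot)$ and an extension of $\Omega'$ to $B$. The required isomorphisms hold with
$$X=X_0\oplus\bigoplus_{i=1}^{2m-1}(Y_i\oplus Z_i).$$
An alternating sequence as in the statement moves $y\in Y_0$ successively into $Y_1,\dots,Y_q$, and moves $y\in Z_0$ into $Z_1,\dots,Z_q$.
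\end{proof}

With these choices, put
$$W=E\oplus N_A\oplus N_B\oplus X=V_A\oplus U_A=V_B\oplus U_B.$$
The actions of $A$ and $B$ agree on $C$, so $W$ is a Lorentz family of $\Gamma$. We call it an \emph{$(F,m)$-gluing} of the pair.

\begin{lemma}\label{glue}
Let $W$ be an $(F,m)$-gluing. The following hold for all alternating sequences $g_1,\dots,g_q$ in $F$ with $q\leq m$, where $\gamma=g_1\cdots g_q$.
\begin{enumerate}
\item In $W$ we have $\Pi\gamma|_E=M(g_1)\cdots M(g_q)$.
\item Suppose that the pair comes from $V$. There is a Lorentz family $(W_s)$ of $\Gamma$ over $K\times[0,1]$, independent of the sequence, such that $W_0=W$, $W_1$ is the sum of $V$ and a Euclidean family, and in $W_s$
$$\Pi\gamma|_E=\Pi g_1P_sg_2P_s\cdots P_sg_q|_E,\qquad P_s=s+(1-s)\Pi.$$
Here the right hand side is computed in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in E$. By descending induction on $i$,
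$$g_i\cdots g_qx=M(g_i)\cdots M(g_q)x+y_i+\sum_{l>i}g_i\cdots g_{l-1}y_l,$$
where $y_l\in N_A$ if $g_l\in A$, and $y_l\in N_B$ if $g_l\in B$. The terms of the last sum lie in $X$ by Lemma \ref{complement}. Now apply $\Pi$.

(2) Write $V=E\oplus N$. Then
$$W=E\oplus N_1\oplus N_2\oplus H_A\oplus H_B\oplus X,$$
where $N_1\subset N_A$ and $N_2\subset N_B$ are copies of $N$. For $y\in N$ let $y^1,y^2$ be its two copies. Put $s'=\sqrt{1-s^2}$ and define
$$J_sy^1=s'y^1-sy^2,\qquad J_sy^2=sy^1+s'y^2,$$
with $J_s=1$ on the other summands. This isometry commutes with $c$. Define $W_s$ by keeping the action of $A$ and conjugating that of $B$ by $J_s$.

The embeddings $\iota_A,\iota_B:V\to W_s$ given by $\iota_A(e+y)=e+y^1$ and $\iota_B(e+y)=e+J_sy^2$ are equivariant for $A$ and $B$ respectively. They coincide when $s=1$, so $W_1$ has the stated form. For $x\in V$ we have
$$\iota_A(x)-\iota_B(P_sx)\in J_sN_1,\qquad\iota_B(x)-\iota_A(P_sx)\in N_2.$$
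Compute $g_1\cdots g_qx$ as in (1), changing the embedding between consecutive factors. Each change applies $P_s$ and leaves a remainder. The remainder lies in $J_sN_1$ if the next factor is in $B$, and in $N_2$ if it is in $A$. Since $J_s=1$ on $X$, Lemma \ref{complement} shows that the remaining factors carry it into $X$. So it does not contribute after applying $\Pi$.
\end{proof}

\section{Growth estimates}

In this section we show that the products in Lemma \ref{glue} grow exponentially. Fix a Fuchsian representation $j\in\CC_2(\Gamma)$.

\begin{lemma}\label{entries}
Let $\Lambda$ be $A$, $B$ or $\Gamma$. Consider a convex cocompact family of $\Lambda$ over $K$, possibly infinite, with sections $e_\pm$ as above. There is $\kappa>0$ such that every double coset $ChC\neq C$ in $\Lambda$ contains an element $h_0$ for which all four entries of $M(h_0)$, in the basis $e_\pm$, are at least $\kappa e^{\kappa|h_0|}$ in every fibre.
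\end{lemma}

\begin{proof}
The curve $c$ is simple. So the axis $\alpha_0$ of $j(c)$ is at distance at least some $\Delta_0>0$ from each translate $h\alpha_0$ with $h\notin C$. Fix $p_0\in\alpha_0$. Choose $h_0\in ChC$ so that the feet of the common perpendicular of $\alpha_0$ and $h_0\alpha_0$ are within one period of $p_0$ and $h_0p_0$ respectively. Let $\Delta\geq\Delta_0$ be the length of this perpendicular. For points on the two lines at distances $u$ and $u'$ from the feet,
$$\cosh d=\cosh u\cosh u'\cosh\Delta\pm\sinh u\sinh u'\geq\cosh u\cosh u'\,(\cosh\Delta-1).$$
Hence $d\geq u+\Delta+u'-O(1)$. It follows that $p_0$ is uniformly close to the segment $[c^ap_0,h_0c^bp_0]$, and $h_0p_0$ is uniformly close to $[p_0,h_0c^bp_0]$, for all integers $a,b$.

By the Morse lemma these two properties pass to the Cayley graph of $\Lambda$. From there they pass to the orbit of $p$ in each fibre, with uniform constants by Lemma \ref{local}. Thus
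$$d(c^ap,h_0c^bp)\geq(|a|+|b|)\log\lambda+d(p,h_0p)-O(1).$$
As $a\to\pm\infty$ we have $\lambda^{-|a|}c^ap\to e_\pm/\sqrt2$. Therefore the four numbers $-\la e_\pm,h_0e_\pm\ra$, with independent signs, are bounded below by a fixed positive multiple of $e^{d(p,h_0p)}$. These numbers are the entries of $M(h_0)$, and \eqref{QI} finishes the proof.
\end{proof}

\begin{proposition}\label{growth}
Consider one of the following two situations over $K$.
\begin{enumerate}
\item We are given a convex cocompact family of $\Gamma$ with sections $e_\pm$. A sequence $h_1,\dots,h_q$ in $\Gamma$ is called admissible if $h_i\cdots h_l\notin C$ for all $i\leq l$.
\item We are given a pair of convex cocompact families, possibly infinite. At each point of $K$, either the pair comes from a convex cocompact representation of $\Gamma$, or $h\alpha\cap\alpha=\emptyset$ for all $h\in(A\cup B)\setminus C$. A sequence is called admissible if it is alternating.
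\end{enumerate}
Then there is $\varepsilon>0$ such that, in every fibre and for every admissible sequence,
$$\beta:=-\la p,M(h_1)\cdots M(h_q)p\ra\geq\varepsilon\,e^{\varepsilon|h_1\cdots h_q|}.$$
\end{proposition}

\begin{proof}
Put $\gamma=h_1\cdots h_q$. We prove two lower bounds and then combine them.

Write $\gamma=c^{a_0}k_1c^{a_1}\cdots k_qc^{a_q}$, where $k_i\in Ch_iC$ is given by Lemma \ref{entries}. Since $c$ commutes with $\Pi$,
$$M(h_1)\cdots M(h_q)=c^{a_0}M(k_1)c^{a_1}\cdots M(k_q)c^{a_q}.$$
In the basis $e_\pm$ all these matrices are non-negative, and $\beta$ is half the sum of the entries of the product. Keep only a term which uses the larger diagonal entry $\lambda^{|a_i|}$ of every $c^{a_i}$. Since $\min_K\lambda>1$, after decreasing $\kappa$ we get
\begin{equation}\label{first}
\beta\geq\tfrac12\,\kappa^qe^{\kappa|\gamma|}.
\end{equation}

For $x\in\alpha$ we have $M(h)x=\cosh d(hx,\alpha)\,x'$, where $x'$ is the point of $\alpha$ nearest to $hx$. So $M(h)$ never decreases $|\cdot|$ on future vectors. We claim that there is $m$ such that every admissible product of $m$ factors multiplies $|\cdot|$ by at least $1+1/m$.

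Suppose not. For each $m$ there are then a fibre, a point $x_0\in\alpha$ and an admissible sequence $g_m,\dots,g_1$ with $|M(g_m)\cdots M(g_1)x_0|<1+1/m$. Let $x_i\in\alpha$ be the normalization of $M(g_i)\cdots M(g_1)x_0$. Replace $x_i$ by $c^{b_i}x_i$ and $g_i$ by $c^{b_i}g_ic^{-b_{i-1}}$, choosing the $b_i$ so that all $x_i$ lie in the segment $[p,cp]$. This preserves admissibility. Now $d(p,g_ip)$ is bounded, so by Lemma \ref{local} the $g_i$ lie in a fixed finite set. A diagonal argument gives a fibre, an infinite admissible sequence $\dots,g_2,g_1$ and points $x_i\in[p,cp]$ such that
$$g_ix_{i-1}=x_i\qquad\text{for all }i\geq1.$$
In particular $g_1\alpha$ meets $\alpha$. So in both situations these equalities hold in a convex cocompact representation of $\Gamma$. The elements $g_i\cdots g_1$ are pairwise distinct, and all of them send $x_0$ into $[p,cp]$. This contradicts the properness of the action and proves the claim.

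Since $-\la p,x\ra\geq|x|$ for future vectors, the claim gives
\begin{equation}\label{second}
\beta\geq(1+1/m)^{q/m-1}.
\end{equation}
Choose $\theta\in(0,1)$ with $\kappa^\theta(1+1/m)^{(1-\theta)/m}\geq1$. Multiply the $\theta$-th power of \eqref{first} by the $(1-\theta)$-th power of \eqref{second}. This yields $\beta\geq\frac12e^{\theta\kappa|\gamma|}$.
\end{proof}

\section{Deformation to a Fuchsian representation}

We now combine the three previous sections. When $\Lambda$ is free, $j$ denotes any fixed element of $\CC_2(\Lambda)$.

\begin{theorem}\label{deform}
Let $\Lambda$ be $\Gamma$ or $F_r$, and let $\rho:K\to\CC_n(\Lambda)$ be continuous. There are maps $\sigma_i:K\to\Hom(\Lambda,\SO(m_i))$, $i=0,1$, such that $\rho\oplus\sigma_0$ and $j\oplus\sigma_1$ are homotopic in some $\CC_N(\Lambda)$.
\end{theorem}

\begin{proof}
By Lemma \ref{trivial}, it is enough to show that $\rho$ and the constant family $j$ become isotopic after adding Euclidean families.

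$1.$ Let $\Lambda$ be free. The group $G_n$ deformation retracts onto $\SO(n)$, and $G_2$ and $\SO(n+2)$ are connected. Deforming the generators independently, we find a homotopy
\begin{equation}\label{path}
\rho^t:K\to\Hom(\Lambda,G_{n+2}),\qquad\rho^0=\rho\oplus1,\qquad\rho^1=j\oplus\sigma,
\end{equation}
where $\sigma$ takes values in $\Hom(\Lambda,\SO(n))$. Stretch $\rho^t$ by $v=t(1-t)$. By Lemma \ref{formula} the result is an infinite convex cocompact family over $K\times[0,1]$. It satisfies \eqref{QI} at $o$ with a uniform $k$. Take $D$ from Lemma \ref{local}, and apply Lemma \ref{finite} to the ball of radius $D$ and the vector $o$. The resulting finite rank family satisfies \eqref{QI} on this ball, so it is convex cocompact. Since $v=0$ at both ends, it is the required isotopy.

$2.$ Let $\Lambda=\Gamma$. Choose homotopies $\rho_A^t$ and $\rho_B^t$ as in \eqref{path} for the restrictions of $\rho$ and $j$ to $A$ and to $B$. On $K\times[0,1]$ define
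$$\lambda=\max\{r(\rho_A^t,0),\,r(\rho_B^t,0)\}+t(1-t).$$
At $t=0$ and $t=1$ the two spectral radii are equal and greater than $1$. So $\lambda>1$ everywhere. By Lemma \ref{monotone} there are unique functions $v_A,v_B\geq0$ with
$$r(\rho_A^t,v_A)=r(\rho_B^t,v_B)=\lambda.$$
They are continuous, because $r$ is continuous and strictly increasing in $v$. They vanish exactly at $t=0$ and $t=1$.

The stretchings of $\rho_A^t$ by $v_A$ and of $\rho_B^t$ by $v_B$, with the vectors $e_\pm$ of Lemma \ref{axis}, form an infinite pair over $K\times[0,1]$. It comes from $\rho$ at $t=0$ and from $j$ at $t=1$. For $0<t<1$, both of its members are convex cocompact by Lemma \ref{formula}, and the translates of $\alpha$ miss $\alpha$ by Lemma \ref{axis}. So Proposition \ref{growth}(2) applies to this pair, while Proposition \ref{growth}(1) applies to $\rho$ and to $j$. Let $\varepsilon$ be a constant valid in all three cases.

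Choose $k$ so large that the following hold in all fibres. Each generator of $\Gamma$ moves $p$ by at most $k$. The lower bound in \eqref{QI} holds for $\gamma\in C$. The same lower bound follows from the inequality $\cosh d(p,\gamma p)\geq\varepsilon e^{\varepsilon|\gamma|}$. Let $D\geq1$ be given by Lemma \ref{local}. Write each $\gamma\notin C$ with $|\gamma|\leq D$ as the product of an alternating sequence. Let $F$ be the set of terms that occur, and let $m$ be the greatest length of these sequences.

Apply Lemma \ref{finite} to both members of the pair, with the sets $(F\cap A)\cup\{c\}$ and $(F\cap B)\cup\{c\}$. We obtain a pair of finite rank over $K\times[0,1]$, with the same $\lambda$ and the same matrices $M(h)$ for $h\in F$. It still comes from $\rho$ at $t=0$ and from $j$ at $t=1$. Let $W$ be an $(F,m)$-gluing of it. By Lemma \ref{glue}(1), $W$ satisfies \eqref{QI} on the ball of radius $D$. Hence $W$ is convex cocompact, and $W|_{t=0}$ is isotopic to $W|_{t=1}$.

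Finally, apply Lemma \ref{glue}(2) to $W|_{t=0}$. Expand each factor $P_s=s+(1-s)\Pi$. This expresses $\Pi g_1P_s\cdots P_sg_q|_E$ as a convex combination of products $M(h_1)\cdots M(h_l)$, computed in $\rho$, where the $h_i$ are obtained by grouping consecutive terms of $g_1,\dots,g_q$. Each such sequence has product $\gamma$ and is admissible in the sense of Proposition \ref{growth}(1). So every $W_s$ satisfies \eqref{QI} on the ball of radius $D$, and is convex cocompact. Thus $W|_{t=0}$ is isotopic to the sum of $\rho$ and a Euclidean family. In the same way, $W|_{t=1}$ is isotopic to the sum of $j$ and a Euclidean family.
\end{proof}

\section{Topology of the stable deformation space}

Let $\Lambda$ be $\Gamma$ or $F_r$, and let $B\Lambda$ be $\Sigma$ or a wedge of $r$ circles. Passing to classifying spaces defines maps $\Hom(\Lambda,G_n)\to\Map_*(B\Lambda,BG_n)$. In the limit we get
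$$b:\CC_\infty(\Lambda)\longrightarrow\mathcal{M}:=\varinjlim\Map_*(B\Lambda,BG_n).$$
Since $\SO(n)\subset G_n$ is a homotopy equivalence, $\mathcal{M}$ is weakly equivalent to the group-like H-space $\Map_*(B\Lambda,B\SO)$, whose operation is direct sum. In the same way there is a map
$$b_0:\mathcal{R}:=\varinjlim\Hom(\Lambda,\SO(m))\longrightarrow\mathcal{M}.$$

We need the following result. It is the case $G=\SO(m)$ of the connectivity estimate for compact semisimple groups $G$ which Cohen, Galatius and Kitchloo \cite{CGK} deduce from the Atiyah--Bott stratification \cite{AB}.

\begin{theorem}\label{compact}
For $g\geq2$, the map $\Hom(\Gamma,\SO(m))\to\Map_*(\Sigma,B\SO(m))$ is $k_m$-connected, where $k_m\to\infty$ as $m\to\infty$.
\end{theorem}

Thus $b_0$ is a weak equivalence for $\Lambda=\Gamma$. It is also one for $\Lambda=F_r$, because $\SO\simeq\Omega B\SO$.

\begin{theorem}\label{type}
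The maps $b:\CC_\infty(\Lambda)\to\mathcal{M}$ and $i:\mathcal{R}\to\CC_\infty(\Lambda)$, $i(\sigma)=j\oplus\sigma$, are weak homotopy equivalences. Consequently $\CC_\infty(\Gamma)$ is weakly equivalent to $\SO^{2g}\times\,\Omega\SO$, and $\CC_\infty(F_r)$ to $\SO^r$.
\end{theorem}

\begin{proof}
Up to homotopy, $b\circ i$ is $b_0$ followed by translation by $b(j)$. So it is a weak equivalence.

We claim that every map $\rho:K\to\CC_\infty(\Lambda)$ is homotopic to one which factors through $i$. By compactness, $\rho$ takes values in some $\CC_n(\Lambda)$. Let $\sigma_0,\sigma_1$ be given by Theorem \ref{deform}. The map $b_0$ identifies $[K,\mathcal{R}]$ with the group $[K,\mathcal{M}]$, compatibly with direct sums. So there is $\sigma_2:K\to\mathcal{R}$ such that $\sigma_0\oplus\sigma_2$ is homotopic in $\mathcal{R}$ to the trivial representation. Then, in $\CC_\infty(\Lambda)$,
$$\rho\simeq\rho\oplus\sigma_0\oplus\sigma_2\simeq j\oplus\sigma_1\oplus\sigma_2,$$
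which proves the claim.

Taking $K$ to be a point shows that $i$ is onto on $\pi_0$. Hence $i$ and $b$ are bijective on $\pi_0$, and $b$ is onto on all homotopy groups. Suppose that $\rho:S^k\to\CC_\infty(\Lambda)$ is such that $b\rho$ is null-homotopic. By the claim $\rho\simeq i\sigma$ for some $\sigma$. Then $bi\sigma$ is null-homotopic, hence so is $\sigma$, and hence so is $\rho$. A freely null-homotopic sphere represents the trivial element of $\pi_k$. So $b$ is injective on homotopy groups, and both $b$ and $i$ are weak equivalences.

For the last statement, recall that $B\SO$ is an infinite loop space and that $\Sigma$ is stably equivalent to a wedge of $2g$ circles and a $2$-sphere.
\end{proof}

\begin{theorem}\label{components}
Two representations $\rho_0,\rho_1\in\CC_n(\Gamma)$ are joined by a path in some $\CC_N(\Gamma)$ if and only if $w_2(\rho_0)=w_2(\rho_1)$. The space $\CC_\infty(\Gamma)$ has exactly two path components, and the one with $w_2=0$ contains the Fuchsian representations.
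\end{theorem}

\begin{proof}
The class $w_2$ identifies $\pi_0\Map_*(\Sigma,B\SO)$ with $H^2(\Sigma;\mathbb{Z}/2)=\mathbb{Z}/2$. By Theorem \ref{type} it does the same for $\pi_0\,\CC_\infty(\Gamma)$. A path in the direct limit lies in some $\CC_N(\Gamma)$. Finally, a Fuchsian representation has Euler number $\pm(2g-2)$, so its class $w_2$ vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aparicio Arroyo and O. Garc\'ia-Prada, \emph{Higgs bundles for the Lorentz group}, arXiv:1004.0318.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{Be} L. Bers, \emph{Simultaneous uniformization}, Bull. Amer. Math. Soc. \textbf{66} (1960), 94--97.

\bibitem{Bi} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

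\bibitem{Boc} F. Boca, \emph{Free products of completely positive maps and spectral sets}, J. Funct. Anal. \textbf{97} (1991), 251--263.

\bibitem{Boz} M. Bo\.zejko, \emph{Positive-definite kernels, length functions on groups and a noncommutative von Neumann inequality}, Studia Math. \textbf{95} (1989), 107--118.

\bibitem{BIM} M. Burger, A. Iozzi and N. Monod, \emph{Equivariant embeddings of trees into hyperbolic spaces}, Int. Math. Res. Not. (2005), no. 22, 1331--1369.

\bibitem{CGK} R. L. Cohen, S. Galatius and N. Kitchloo, \emph{Universal moduli spaces of surfaces with flat bundles and cobordism theory}, Adv. Math. \textbf{221} (2009), 1227--1246.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{GLT} M. Gromov, H. B. Lawson and W. Thurston, \emph{Hyperbolic 4-manifolds and conformally flat 3-manifolds}, Publ. Math. IH\'ES \textbf{68} (1988), 27--45.

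\bibitem{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{Ka} M. Kapovich, \emph{Kleinian groups in higher dimensions}, in: Geometry and dynamics of groups and spaces, Progr. Math. 265, Birkh\"auser, 2008, 487--564.

\bibitem{Ku} N. H. Kuiper, \emph{Hyperbolic 4-manifolds and tesselations}, Publ. Math. IH\'ES \textbf{68} (1988), 47--76.

\bibitem{MP} N. Monod and P. Py, \emph{Self-representations of the M\"obius group}, Ann. H. Lebesgue \textbf{2} (2019), 259--280.

\bibitem{St} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{Xu} D. Xu, \emph{Convex-cocompact representations into the isometry group of the infinite-dimensional hyperbolic space}, preprint.

\end{thebibliography}

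\end{document}
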